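\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A martingale proof of the joint law of the outliers\\ of a deformed Wigner matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knowles and Yin determined the joint asymptotic law of all outliers of a Wigner matrix deformed by a bounded matrix of fixed rank. Their theorem allows arbitrary eigenvectors, overlapping outliers, and outliers almost at the spectral edge. We give a short proof of it. The matrix is built one row at a time while the spectral parameter moves at constant speed. The resolvent is then a martingale up to small errors, and its quadratic variation gives the limit law. We use eigenvalue rigidity, but do not assume an isotropic local law, and we need no Green function comparison or cumulant expansion.
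\end{abstract}

\section{Introduction}

Let $H$ be an $N\times N$ Wigner matrix whose spectrum fills $[-2,2]$, and add to it a deterministic matrix $VDV^*$ of fixed rank. An eigenvalue $d$ of $D$ with $|d|>1$ pulls one eigenvalue out of the bulk, to a position near $d+1/d$. The study of these \emph{outliers} goes back to F\"uredi and Koml\'os \cite{FK}. In Gaussian models they appear through a transition on the scale $|d|-1\sim N^{-1/3}$ \cite{BBP,Pec}. Capitaine, Donati-Martin and F\'eral \cite{CDF1,CDF2} discovered that their fluctuations depend on the law of $H$ and on the shape of $V$. Pizzo, Renfrew and Soshnikov \cite{PRS,RS} treated fixed $D$, with localized or delocalized $V$, under weak moment assumptions.

Knowles and Yin found the law of a single non-overlapping outlier in \cite{KY1}. In \cite[Theorem 2.11]{KY2} they obtained the joint law of all outliers, for any $V$ and any bounded $D$, down to the transition scale up to a factor $(\log N)^{K\log\log N}$. Besides eigenvalue rigidity \cite{EYY}, their proof takes three substantial results from \cite{KY1}: the isotropic local law, large deviation bounds for the outliers, and a Green function comparison argument. They reduce the problem to the resolvent using two nested partitions and an auxiliary random perturbation. They then compute the law of the resolvent successively for Gaussian, almost Gaussian and general $H$. Later work on spiked covariance matrices uses cumulant expansions, again on top of an isotropic law \cite{BDWW}. We know of no other proof of the theorem in its full generality.

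Here we derive the theorem from rigidity and textbook tools. No result of \cite{KY1,KY2} is used. General entries, both symmetry classes and all groups of outliers are handled in one computation.

\subsection{Outline of the proof}

Let $H_k$ be the upper left $k\times k$ corner of $H$. Put $w=1/d$ and
\[
R_k=(z_k-H_k)^{-1},\qquad z_k=\frac1w+\frac kN\,w .
\]
The last of these is the resolvent of $H$ at $d+1/d$. By Schur's formula, adding row $k$ changes the resolvent by a matrix of rank one. The conditional mean of this change in the old coordinates is about $wR_k^2/N$. Moving the spectral parameter by $w/N$ changes the resolvent by about $-wR_k^2/N$. The two terms cancel, so $R_k-w$ is almost a martingale (Lemma \ref{lem:step}).

This identity is used twice. A crude estimate of its terms proves the isotropic bounds that we need (Section \ref{sec:minors}). A finer estimate and the martingale central limit theorem give the law of $V^*R_NV$ (Section \ref{sec:law}). We order the rows of $V$ by decreasing norm. The first $N^{1/4}$ steps then contribute a term linear in $H$, which carries everything that is not Gaussian, and all later increments are small. The Gaussian part of the quadratic variation is a telescoping sum. Finally, the outliers are located by counting the positive eigenvalues of an $r\times r$ matrix (Section \ref{sec:red}).

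Several ingredients have a history. Following a resolvent along characteristics goes back to Pastur \cite{Pas}. It has been combined with martingale estimates for continuous-time flows by Huang and Landon \cite{HL}, by von Soosten and Warzel \cite{vSW}, and by many others; see \cite{HK} for a recent flow of random graphs. Our time parameter is the size of the minor. Bai and Pan \cite{BP} and Renfrew and Soshnikov \cite{RS} proved central limit theorems for resolvent forms in delocalized vectors, using the Doob martingale of the full resolvent at a fixed spectral parameter. A martingale along the minors is used in \cite{BCEHK} for the largest eigenvalue of $H$. The reduction of outliers to an $r\times r$ matrix is standard \cite{BGM,PRS,KY1}, and we carry it out with Haynsworth's inertia formula \cite{Hay}.

\section{Formulation of results}

\subsection{The setup}

The matrix $H=(h_{ab})=H^*$ has independent centred entries for $a\le b$, which are real ($\beta=1$) or complex ($\beta=2$). We assume $\E h_{aa}^2=2/(\beta N)$ and, for $a\ne b$, that $\E|h_{ab}|^2=1/N$ and that $\E h_{ab}^2=0$ if $\beta=2$. For some constant $\vartheta>0$,
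\begin{equation}\label{tail}
\PP\big(\sqrt N|h_{ab}|\ge x\big)\le\vartheta^{-1}\exp(-x^\vartheta).
\end{equation}
In particular $\mu^{(3)}_{ab}:=N^{3/2}\E|h_{ab}|^2h_{ab}$ and $\mu^{(4)}_{ab}:=N^2\E|h_{ab}|^4$ are bounded.

Fix $r\in\mathbb N$ and $\Sigma>1$. Let $V$ be a deterministic $N\times r$ matrix with $V^*V=1$, real if $\beta=1$. Let $D=\operatorname{diag}(d_1,\dots,d_r)$ with $d_1\le\dots\le d_r$ and $0<|d_i|\le\Sigma$. Both may depend on $N$. The eigenvalues of $H+VDV^*$ are $\mu_1\le\dots\le\mu_N$. Put
\[
\varphi:=(\log N)^{\log\log N},\qquad \theta(d):=d+\frac1d,\qquad
\alpha(i):=\begin{cases}i&\text{if }d_i<0,\\ N-r+i&\text{if }d_i>0.\end{cases}
\]
For a set of indices $\pi$ we write $A_{[\pi]}=(A_{ij})_{i,j\in\pi}$. The eigenvalues of $A_{[\pi]}$ are labelled by $\pi$ in increasing order.

\subsection{Groups of outliers}

The outlier $\mu_{\alpha(i)}$ fluctuates around $\theta(d_i)$ on the scale $N^{-1/2}(|d_i|-1)^{1/2}$, and $\theta'(d_i)$ is of order $|d_i|-1$. This motivates the following grouping, which depends on constants $K>0$ and $s\ge1$.

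\begin{definition}\label{def:Pi}
Join $i$ and $j$ by an edge whenever
\begin{equation}\label{link}
|d_i|\ge1+N^{-1/3}\qquad\text{and}\qquad N^{1/2}(|d_i|-1)^{1/2}|d_i-d_j|\le s .
\end{equation}
Let $\Pi=\Pi(s)$ be the set of connected components that contain an index $\ell$ with $|d_\ell|\ge1+\varphi^KN^{-1/3}$. For $\pi\in\Pi$ put
\[
d_\pi:=\min_{i\in\pi}d_i,\qquad w_\pi:=1/d_\pi,\qquad c_\pi:=(|d_\pi|+1)(|d_\pi|-1)^{1/2}.
\]
\end{definition}

The rescaled outliers form the vector $\zeta=(\zeta^\pi_i:\pi\in\Pi,\ i\in\pi)$, where
\[
\zeta_i^\pi:=N^{1/2}(|d_\pi|-1)^{-1/2}\big(\mu_{\alpha(i)}-\theta(d_\pi)\big).
\]

\subsection{The joint distribution}

Define $\mathcal S:=N^{-1}V^*\mu^{(3)}V$ and
\begin{align*}
\mathcal P_{ij,kl}(A)&:=A_{il}A_{kj}+\mathbf 1(\beta=1)A_{ik}A_{jl},\qquad \Delta:=\mathcal P(1),\\
\mathcal R_{ij,kl}&:=N^{-1}\sum_{a,b}\big(\mu^{(4)}_{ab}-4+\beta\big)\overline V_{bi}V_{bj}\overline V_{bk}V_{bl},\\
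\mathcal W_{ij,kl}&:=N^{-1/2}\sum_{a,b}\overline V_{ai}\,\mu^{(3)}_{ab}\,V_{bj}\big(\overline V_{ak}V_{al}+\overline V_{bk}V_{bl}\big).
\end{align*}
A \emph{truncation} of $V$ is a sequence of deterministic $N\times r$ matrices $U$ of bounded norm, real if $\beta=1$, such that $\max_{a,i}|U_{ai}-V_{ai}|\to0$. The choice in \cite{KY2} is $U=V_\delta:=(V_{ai}\mathbf 1(|V_{ai}|>\delta))$, where $\varphi^{-1}\le\delta\ll1$. Set
\[
\Upsilon^\pi:=c_\pi\big(w_\pi^2N^{1/2}U^*HU+w_\pi^4\mathcal S\big)_{[\pi]},\qquad
Y^\pi:=c_\pi N^{1/2}\big(w_\pi-D^{-1}\big).
\]
Let $(\Psi^\pi)_{\pi\in\Pi}$ be centred, jointly Gaussian Hermitian matrices, real if $\beta=1$ and independent of $H$. The entries of $\Psi^\pi$ are indexed by $\pi$, and
\begin{equation}\label{cov}
\begin{split}
\E\Psi^\pi_{ij}\Psi^{\pi'}_{kl}={}&\delta_{\pi\pi'}\Big(\frac{|d_\pi|+1}{d_\pi^2}+\varphi^{-1}\Big)\Delta_{ij,kl}\\
&+c_\pi c_{\pi'}w_\pi^2w_{\pi'}^2\Big(-\mathcal P_{ij,kl}(U^*U)+w_\pi w_{\pi'}\mathcal R_{ij,kl}+w_{\pi'}\mathcal W_{ij,kl}+w_\pi\mathcal W_{kl,ij}\Big).
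\end{split}
\end{equation}
We call $U$ \emph{admissible} if $\Psi$ exists, that is, if \eqref{cov} is nonnegative as a quadratic form. Admissible truncations always exist for large $N$, by Proposition \ref{prop:law}(i). Let $\xi^\pi$ be the eigenvalues of $\Upsilon^\pi+\Psi^\pi+Y^\pi_{[\pi]}$, and $\xi:=(\xi^\pi)_{\pi\in\Pi}$.

\begin{theorem}[Knowles and Yin]\label{thm:main}
Let $K$ be large enough and let $U$ be an admissible truncation. Let $\varepsilon>0$, and for $1\le m\le r$ let $f_m$ be a bounded continuous function on $\mathbb R^m$. Then there is an $s_0$ such that, for each $s\ge s_0$ and all $N\ge N_0(s)$,
\[
\big|\E f_m(\zeta)-\E f_m(\xi)\big|\le\varepsilon,\qquad m=\sum_{\pi\in\Pi}|\pi| .
\]
If the $f_m$ are uniformly continuous, one $N_0$ serves for all $s\in[s_0,\varphi^{K/2}]$.
\end{theorem}

For $U=V_\delta$ this is \cite[Theorem 2.11]{KY2}. The proof allows $d_\pi$ to be any $d_i$ with $i\in\pi$, and the law of a single group is a marginal.

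\begin{remark}\label{rem:reading}
Three details of the formulation in \cite{KY2} cannot be taken literally. We have made them precise as follows.

(a) The threshold $N_0$ is chosen there before $s$, although $s$ is treated as independent of $N$ in the proof. Some restriction is necessary. For $D=\operatorname{diag}(2,3)$ and $s=N$ there is one group, and $\zeta_2\approx\frac56N^{1/2}$ while $\xi_2\approx\frac12N^{1/2}$.

(b) The first condition in \eqref{link} reads $|d_i|>1$ there. An eigenvalue $d_i=1+N^{-2}$, which creates no outlier, would then be joined to all others. The two definitions agree whenever the groups of \cite{KY2} contain no index with $1<|d_i|<1+N^{-1/3}$.

(c) The truncation $V_\delta$ need not be admissible. Take a GOE matrix, $D=\operatorname{diag}(2,2)$ and $L=\lfloor\log N\rfloor$. Let the first column of $(5L)^{1/2}V$ consist of $5L$ ones, and the second of $L$ entries $2$ followed by $4L$ entries $-\frac12$, both padded with zeros. For $\delta=\frac34(5L)^{-1/2}$ and $e=2^{-1/2}(1,1)$ we have $\|V_\delta e\|^2=1.3$. Then \eqref{cov} assigns to $\la e,\Psi e\ra$ the variance $2(\frac34-\frac9{16}\cdot1.3^2)+o(1)<0$. Theorem \ref{thm:main} covers every $\delta$ for which $\Psi$ exists. Keeping the \emph{whole rows} of $V$ that contain an entry of modulus greater than $\delta$ is always admissible for large $N$.
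\end{remark}

\section{Tools}

Let $\varrho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. We use the following form of eigenvalue rigidity.

\begin{theorem}[{Erd\H os, Yau and Yin \cite[Theorem 2.2]{EYY}}]\label{thm:rig}
There is a constant $C_0=C_0(\vartheta)$ such that, for $N\ge N_0(\vartheta)$ and with probability at least $1-N^{-2}$, the eigenvalues $\lambda_\alpha$ of $H$ satisfy
\begin{equation}\label{rig}
\|H\|\le2+\varphi^{C_0}N^{-2/3},\qquad
\sup_x\Big|\#\{\alpha:\lambda_\alpha\le x\}-N\int_{-\infty}^x\varrho\Big|\le\varphi^{C_0}.
\end{equation}
\end{theorem}

For $\beta=1$ the cited theorem applies to $(1+1/N)^{-1/2}H$, which changes nothing in \eqref{rig}.

Write $\|\cdot\|_p$ for the $L^p$ norm, $p\ge2$. Burkholder's inequality implies
\begin{equation}\label{burk}
\Big\|\sum_k y_k\Big\|_p\le C_p\Big(\sum_k\|y_k\|_p^2\Big)^{1/2}
\end{equation}
for martingale differences $y_k$. Let the vector $h$ have independent centred entries of variance $1/N$ that obey \eqref{tail}. For deterministic $x$ and $B$ we then have
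\begin{equation}\label{quad}
\|\la x,h\ra\|_p\le C_pN^{-1/2}\|x\|,\qquad
\big\|\la h,Bh\ra-N^{-1}\Tr B\big\|_p\le C_pN^{-1}\|B\|_{\HS}.
\end{equation}
See \cite[Lemmas 2.12 and B.26]{BS} for \eqref{burk} and \eqref{quad}.

Let $n_\pm$ denote the number of positive and negative eigenvalues. For a Hermitian block matrix with $A$ invertible, the inertia formula \cite{Hay} states that
\begin{equation}\label{inertia}
n_\pm\begin{pmatrix}A&B\\B^*&E\end{pmatrix}=n_\pm(A)+n_\pm(E-B^*A^{-1}B).
\end{equation}

For a random scalar, vector or matrix $X$, we write $X\prec a$ or $X=O_\prec(a)$ if, for each fixed $p$ and large $N$, the $L^p$ norm of $\|X\|$ is at most $\varphi^Ca$. The bound is uniform in all parameters, and the exponent $C$ depends neither on $p$ nor on $K$. Such bounds may be added and multiplied, and they absorb constants and powers of $\log N$. The phrase ``on $\Omega$'' means that $X$ is multiplied by the indicator of $\Omega$. Throughout, $K$ is large compared with these exponents, and $N$ is large.

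\section{The resolvents of the minors}\label{sec:minors}

Let $v_a:=V^*e_a\in\mathbb C^r$. After permuting coordinates we may assume $\|v_1\|\ge\|v_2\|\ge\cdots$, so that $\|v_k\|^2\le r/k$. Let $I_k$ be the projection onto the first $k$ coordinates. Put $H_k:=I_kHI_k$, $\E_k:=\E(\,\cdot\,|H_k)$ and $n:=\lfloor N^{1/4}\rfloor$. For
\[
w\in\W:=\{w\in\mathbb R\setminus\{0\}:1-w^2\ge\varphi^{K-1}N^{-1/3}\}
\]
and $n\le k\le N$, we abbreviate $t=k/N$ and define
\[
z_k:=\frac1w+tw,\qquad\tau_k:=1-tw^2,\qquad\tau:=\tau_N,\qquad\psi:=(N\tau)^{-1/2},\qquad\omega:=\varphi^{-3(K-1)/2}.
\]
The scale of the fluctuations is $\psi$, and the small parameter is $\omega$. Since $\tau_k\ge\max(\tau,1-t)$,
\begin{equation}\label{scales}
N^{-1/2}\le\psi\le N^{-1/3},\qquad\frac\psi\tau\le\omega,\qquad\frac1{N\tau^2}\le\psi\omega,\qquad\sum_k\frac1{N\tau_k}\le C\log N .
\end{equation}
Every fixed negative power of $N$ is smaller than $\omega$.

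Let $\Omega_k$ be the event that, for all $n\le j\le k$, the $j\times j$ corner of $(N/j)^{1/2}H$ satisfies \eqref{rig} with $j$ in place of $N$. It depends only on $H_k$, and $\Omega:=\Omega_N$ has probability $1-o(1)$. On $\Omega_k$ we have $\|H_k\|\le2\sqrt t+\varphi^{C_0}N^{-1/2}k^{-1/6}$, whereas
\[
|z_k|-2\sqrt t=(1-\sqrt t\,|w|)^2/|w|\ge\tau_k^2/(4|w|).
\]
Moreover $\varphi^{C_0}N^{-1/2}k^{-1/6}+N^{-1}=o(\tau_k^2)$. This follows from $w\in\W$ if $t\ge\frac12$, and from $\tau_k\ge\frac12$ otherwise. Hence $|z_k|$ and $|z_{k-1}|$ exceed the bound on $\|H_k\|$ by at least $\tau_k^2/(8|w|)$. Define
\[
R_k:=\begin{cases}(z_k-H_k)^{-1}I_k&\text{on }\Omega_k,\\ wI_k&\text{otherwise,}\end{cases}
\qquad M_k:=R_k-wI_k .
\]
The integrals of $(z_k-\sqrt t\,x)^{-1}$ and $(z_k-\sqrt t\,x)^{-2}$ against $\varrho$ are $w$ and $w^2/\tau_k$. Integration by parts against the counting function in \eqref{rig} therefore gives the deterministic bounds
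\begin{equation}\label{det}
\|R_k\|\le8|w|\tau_k^{-2},\qquad|\Tr M_k|\le\varphi^C\tau^{-2},\qquad\Tr R_k^2\le N/\tau+\varphi^C\tau^{-4}\le2N/\tau .
\end{equation}
They are trivial off $\Omega_k$. On $\Omega_n$ we have $\|H_n\|\le3(n/N)^{1/2}$, so a Neumann series gives
\begin{equation}\label{init}
\|M_n-w^2H_n\|\le Cn/N\le CN^{-1/4}\psi .
\end{equation}

\subsection{Adding one row}

For $n<k\le N$ let $h:=I_{k-1}He_k$ be the new column, and put
\[
u_k:=e_k+R_{k-1}h,\qquad\Xi_k:=u_ku_k^*-\E_{k-1}u_ku_k^*,\qquad Z_k:=h_{kk}+\la h,R_{k-1}h\ra-N^{-1}\Tr R_{k-1}.
\]
On $\Omega_k$ let $\widetilde R_k:=(z_{k-1}-H_k)^{-1}I_k$ and $g_k:=(\widetilde R_k)_{kk}$. Note that $|g_k|\le\|\widetilde R_k\|\le8\tau^{-2}$.

\begin{lemma}\label{lem:step}
On $\Omega_k$ we have
\begin{equation}\label{step}
M_k+\frac wNR_k^2=M_{k-1}+\frac wNR_{k-1}^2+w\,\Xi_k+(g_k-w)u_ku_k^*-\frac{w^2}{N^2}R_k\widetilde R_kR_k .
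\end{equation}
Moreover $Z_k\prec\psi$, and on $\Omega_k$
\begin{equation}\label{pivot}
g_k-w\prec\psi,\qquad g_k-w-w^2Z_k\prec\psi\omega .
\end{equation}
These three bounds also hold conditionally on $H_{k-1}$.
\end{lemma}

\begin{proof}
Schur's formula and the resolvent identity give two expressions for $\widetilde R_k$:
\[
R_{k-1}+g_ku_ku_k^*=\widetilde R_k=R_k+\frac wNR_k^2+\frac{w^2}{N^2}R_k\widetilde R_kR_k .
\]
Since $\E_{k-1}u_ku_k^*=e_ke_k^*+N^{-1}R_{k-1}^2$, this is \eqref{step}.

The bound on $Z_k$ follows from \eqref{quad} and \eqref{det}. Schur's formula also gives
\[
1/g_k=z_{k-1}-h_{kk}-\la h,R_{k-1}h\ra=1/w-\epsilon,\qquad\epsilon:=Z_k+N^{-1}\Tr M_{k-1}.
\]
By \eqref{det} and \eqref{scales}, $\epsilon-Z_k\prec\psi\omega$, and hence $\epsilon\prec\psi$. Iterating $g_k=w+w\epsilon g_k$ yields
\[
g_k=w+w^2\epsilon+w^3\epsilon^2+w^3\epsilon^3g_k .
\]
The last two terms are $O_\prec(\psi^2+\psi^3\tau^{-2})=O_\prec(\psi\omega)$.
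\end{proof}

\subsection{Isotropic bounds}

Primes refer to a second parameter $w'\in\W$. Put $q_k(w,w'):=ww'/(1-tww')$.

\begin{proposition}\label{prop:iso}
For deterministic unit vectors $x,y$ we have
\begin{equation}\label{iso}
\la x,M_ky\ra\prec\psi,\qquad\|R_kx\|^2\prec\tau_k^{-1},
\end{equation}
and on $\Omega_k$
\begin{equation}\label{two}
\big\la x,\big(R_kR_k'-q_k(w,w')I_k\big)y\big\ra\prec\omega^{1/2}(\tau_k\tau_k')^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Nearby parameters.} We have $z_k'-z_k=(w-w')/q_k(w,w')$. So on $\Omega_k$, for $w\ne w'$, the resolvent identity reads
\begin{equation}\label{res}
R_kR_k'=q_k(w,w')\Big(I_k+\frac{M_k-M_k'}{w-w'}\Big).
\end{equation}
For $0<\eta\le\frac12$ let $w^{[\eta]}:=w(1-\eta\tau)$. Then $w^{[\eta]}\in\W$ and $\tau_k\le1-tww^{[\eta]}\le\frac32\tau_k$. Replacing $w$ by $w^{[\eta]}$ thus moves $z_k$ away from the spectrum, by at most $3\eta\tau_k^2/|w|$. By \eqref{det} and the spectral theorem, on $\Omega_k$,
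\begin{equation}\label{near}
R_k^2\le(1+24\eta)R_kR_k(w^{[\eta]}),\qquad\big\|\big(R_k-R_k(w^{[\eta]})\big)x\big\|\le24\eta\|R_kx\| .
\end{equation}

\emph{Step 2. Proof of \eqref{iso}.} Fix $p$, and define
\[
\Theta:=\sup_{w,k,x}\ \psi^{-1}\|\la x,M_kx\ra\|_p,\qquad\Gamma:=1+\omega\Theta .
\]
These numbers are finite by \eqref{det}. Combine \eqref{near} and \eqref{res} with $w'=w^{[1/2]}$. Since $\psi'\le\psi\le\omega\tau$, we get
\begin{equation}\label{boot}
\big\|\,\|R_kx\|^2\big\|_p\le C\tau_k^{-1}(1+\Theta\psi/\tau)\le C\Gamma/\tau_k ,
\end{equation}
the bound off $\Omega_k$ being trivial. Let $\rho_j^2:=|x_j|^2+(N\tau_j)^{-1}$, so that $\sum_j\rho_j^2\le C\log N$. We have $\la x,u_j\ra=\bar x_j+\la R_{j-1}x,h\ra$. Apply \eqref{quad} and \eqref{pivot} conditionally on $H_{j-1}$, and then use \eqref{boot}. This gives
\[
\|\la x,\Xi_jx\ra\|_p\le C_p\Gamma\psi\rho_j,\qquad
\big\|\mathbf 1_{\Omega_j}(g_j-w)|\la x,u_j\ra|^2\big\|_p\le\varphi^C\Gamma\psi\rho_j^2 .
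\]
Off $\Omega_k$ we have $M_k=0$. On $\Omega_k$ we sum \eqref{step} over $n<j\le k$ and estimate each contribution to $\la x,M_kx\ra$ in $L^p$.
\begin{itemize}
\item The initial term is at most $C_p\psi$, by \eqref{init} and \eqref{burk}.
\item The martingale is at most $\varphi^C\Gamma\psi$, by \eqref{burk}.
\item The terms containing $g_j-w$ sum to at most $\varphi^C\Gamma\psi$.
\item The two boundary terms $N^{-1}\|R_jx\|^2$, $j\in\{n,k\}$, are at most $C\Gamma\psi^2$.
\item The last terms of \eqref{step} sum to at most $C\Gamma\sum_jN^{-2}\tau^{-2}\tau_j^{-1}\le C\Gamma\psi\omega\log N$.
\end{itemize}
Therefore $\Theta\le\varphi^C(1+\omega\Theta)$. For large $K$ we have $\varphi^C\omega\le\frac12$, so $\Theta\le2\varphi^C$ and $\Gamma\le2$. Polarization and \eqref{boot} give \eqref{iso}.

\emph{Step 3. Proof of \eqref{two}.} By symmetry assume $|w'|\le|w|$. Take $\eta:=\omega^{1/2}$ and $w'':=(w')^{[\eta]}$. Then $|w-w''|\ge|w|\eta\tau'$. Both $1-tww'$ and $1-tww''$ are at least
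\[
1-t|ww'|\ge\max\{(\tau_k\tau_k')^{1/2},\tau'/2\}.
\]
By \eqref{res}, the left side of \eqref{two} equals
\[
\la R_kx,(R_k'-R_k'')y\ra+\frac{q_k(w,w'')}{w-w''}\la x,(M_k-M_k'')y\ra+\big(q_k(w,w'')-q_k(w,w')\big)\la x,I_ky\ra .
\]
By \eqref{near}, \eqref{iso} and $\psi''\le\psi\le\omega\tau'$, these three terms are $(\tau_k\tau_k')^{-1/2}$ times $O_\prec(\eta)$, $O_\prec(\omega/\eta)$ and $O(\eta)$, respectively.
\end{proof}

\section{Reduction to the law of the resolvent}\label{sec:red}

Let $1\le s\le\varphi^{K/2}$ and $\pi\in\Pi(s)$. Since the $d_i$ are ordered, $\pi$ consists of consecutive integers. Each edge in \eqref{link} has $|d_i-d_j|\le sN^{-1/3}$. So all $d_i$ with $i\in\pi$ lie within $r\varphi^{K/2}N^{-1/3}=o(|d_\ell|-1)$ of $d_\ell$, where $\ell$ is as in Definition \ref{def:Pi}. They therefore have the same sign, and $w_\pi\in\W$. Using \eqref{link} once more, we get for $i\in\pi$ and $j\notin\pi$
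\begin{equation}\label{gaps}
\frac{|d_i|-1}{|d_\pi|-1}=1+o(1),\qquad|Y^\pi_{ii}|\le Cs,\qquad|Y^\pi_{ii}-Y^\pi_{jj}|\ge s/\Sigma^2 .
\end{equation}
Note that $c_\pi^2$ is comparable to $\tau(w_\pi)$. Define the $r\times r$ matrix
\[
X^\pi:=c_\pi N^{1/2}\,V^*M_N(w_\pi)V,
\]
and let $\widehat\xi^\pi$ be the eigenvalues of $(X^\pi+Y^\pi)_{[\pi]}$.

\begin{proposition}\label{prop:red}
For $\Lambda\ge1$ and $0<\eta\le1$ there is an $s_1$ such that, uniformly in $s\in[s_1,\varphi^{K/2}]$ and $\pi\in\Pi(s)$,
\[
\PP\Big(\|X^\pi\|\le\Lambda,\ \max_{i\in\pi}|\zeta^\pi_i-\widehat\xi^\pi_i|>\eta\Big)\to0 .
\]
\end{proposition}

\begin{proof}
We shall not use that $d_\pi$ is the smallest $d_i$ in its group. Replacing $(H,D)$ by $(-H,-D)$ if necessary, we may thus assume $d:=d_\pi>0$. We drop the label $\pi$ from $X,Y,c,w$, write $R=R_N$, and work on $\Omega$.

For $|u|\le L:=\varphi^{2K/3}$ put $x:=\theta(d)+N^{-1/2}(d-1)^{1/2}u$. Then $|x-z_N|\,\|R\|\le CL\omega=o(1)$, so $x-H$ is positive definite. Let
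\[
F(u):=cN^{1/2}\big(V^*(x-H)^{-1}V-D^{-1}\big).
\]
Apply \eqref{inertia} to $\left(\begin{smallmatrix}x-H&V\\V^*&D^{-1}\end{smallmatrix}\right)$, once with each diagonal block as the pivot. This gives
\begin{equation}\label{count}
\#\{\alpha:\mu_\alpha>x\}=n_+(F(u))-n_-(D).
\end{equation}

Put $q:=q_N(w,w)=1/(d^2-1)$, so that $cN^{1/2}(x-z_N)=u/q$. The expansion
\[
(x-H)^{-1}=R-(x-z_N)R^2+(x-z_N)^2R(x-H)^{-1}R
\]
and Proposition \ref{prop:iso} yield
\[
\sup_{|u|\le L}\|F(u)-(X+Y-u)\|\le L\|q^{-1}V^*R^2V-1\|+CL^2\omega q^{-1}\|RV\|^2\prec L\omega^{1/2}+L^2\omega .
\]
Here $L\omega^{1/2}=\varphi^{3/4-K/12}$. So for large $K$ the supremum is at most $\eta/2$ with probability $1-o(1)$. Assume this, and assume $\|X\|\le\Lambda$.

Fix $i\in\pi$ and take $u=\widehat\xi_i\pm\eta$. The diagonal entries of $Y_{[\pi]}$ are nondecreasing, so Weyl's inequality gives $|u-Y_{ii}|\le\Lambda+1$. In particular $|u|\le L$. The block $F(u)_{[\pi^c]}$ is within $2\Lambda+2$ of the diagonal matrix $(Y_{jj}-Y_{ii})_{j\notin\pi}$. The entries of the latter have modulus at least $s/\Sigma^2$, and they are positive exactly when $d_j<0$ or $j>\max\pi$. For large $s_1$, the block is therefore invertible and has $n_-(D)+r-\max\pi$ positive eigenvalues. Its Schur complement in $F(u)$ is $(X+Y)_{[\pi]}-u+\mathcal E$, where
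\[
\|\mathcal E\|\le\frac\eta2+\frac{(\Lambda+1)^2}{s/\Sigma^2-2\Lambda-2}<\eta .
\]
By \eqref{inertia} and \eqref{count},
\[
\#\{\alpha:\mu_\alpha>x\}=r-\max\pi+n_+\big((X+Y)_{[\pi]}-u+\mathcal E\big).
\]
This is at least $r-i+1$ for $u=\widehat\xi_i-\eta$, and at most $r-i$ for $u=\widehat\xi_i+\eta$. Since $\alpha(i)=N-r+i$, we conclude that $|\zeta_i-\widehat\xi_i|\le\eta$.
\end{proof}

\section{The law of the resolvent}\label{sec:law}

In this section $\Pi$ is any fixed family of disjoint subsets of $\{1,\dots,r\}$. The $d_\pi$ are any $N$-dependent numbers with $|d_\pi|\le\Sigma$ and $1/d_\pi\in\W$. We define $w_\pi$, $c_\pi$, $X^\pi$, $\Upsilon^\pi$ and $\Psi^\pi$ from them as before.

\begin{proposition}\label{prop:law}
\textup{(i)} Suppose that $|J|=o(N)$ and $\max_{a\notin J}\|v_a\|\to0$. Let $U$ be $V$ with the rows outside $J$ set to zero. Then for large $N$ the form \eqref{cov} dominates $\Sigma^{-6}\delta_{\pi\pi'}\Delta_{ij,kl}$. In particular, $U=I_nV$ is admissible.

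\textup{(ii)} For any admissible $U$, the families $(X^\pi_{[\pi]})_{\pi\in\Pi}$ and $(\Upsilon^\pi+\Psi^\pi)_{\pi\in\Pi}$ are tight. If one converges in law along a subsequence, then the other converges to the same limit.
\end{proposition}

Put $\rho_k^2:=\|v_k\|^2+\sum_\pi(N\tau_k(w_\pi))^{-1}$. By the ordering of the rows, \eqref{quad} and \eqref{iso}, we have for $k>n$ and each $w=w_\pi$
\begin{equation}\label{rho}
\rho_k\le CN^{-1/8},\qquad\sum_{k>n}\rho_k^2\le C\log N,\qquad V^*u_k\prec\rho_k,\qquad V^*\Xi_kV\prec\psi\rho_k .
\end{equation}

\subsection{The drift}

\begin{lemma}\label{lem:drift}
For $w=w_\pi$ we have on $\Omega$
\[
V^*M_NV=w^2V^*H_nV+w^4N^{-1/2}\mathcal S+w\sum_{k>n}V^*\Xi_kV+O_\prec(\psi\omega).
\]
\end{lemma}

\begin{proof}
Sum \eqref{step} and use \eqref{init}. As in Step 2 above, the boundary terms and the last terms of \eqref{step} contribute $O_\prec(\psi\omega)$. It remains to evaluate $\sum_k(g_k-w)V^*u_ku_k^*V$. By \eqref{pivot} and \eqref{rho}, replacing $g_k-w$ with $w^2Z_k$ costs $O_\prec(\psi\omega)$. By \eqref{burk}, replacing each resulting summand with its conditional expectation costs $O_\prec(\psi(\sum\rho_k^4)^{1/2})=O_\prec(N^{-1/8}\psi)$.

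Write $R=R_{k-1}$. Then $\E_{k-1}Z_k=0$, and
\begin{align*}
\E_{k-1}Z_kh&=N^{-3/2}\big(\mu^{(3)}_{ak}R_{aa}\big)_{a<k},\\
\E_{k-1}Z_khh^*&=N^{-2}\Big(\tfrac2\beta R+\operatorname{diag}\big((\mu^{(4)}_{ak}-4+\beta)R_{aa}\big)\Big).
\end{align*}
The second matrix has norm at most $CN^{-2}\tau^{-2}$. So the part of $u_ku_k^*$ that is quadratic in $h$ contributes $O_\prec(\sum_kN^{-2}\tau^{-2}\tau_k^{-1})=O_\prec(\psi\omega)$.

The linear part is $V^*R\,(\E_{k-1}Z_kh)\,v_k^*$ plus its adjoint. The deterministic vector $m_k:=I_{k-1}\mu^{(3)}e_k$ has norm $O(N^{1/2})$. By \eqref{iso} we have $N^{3/2}\E_{k-1}Z_kh=wm_k+O_\prec(N^{1/2}\psi)$ in norm, and then
\[
N^{3/2}\,V^*R\,\E_{k-1}Z_kh=w^2V^*m_k+O_\prec(N^{1/2}\psi\tau^{-1/2}).
\]
Since $\sum_k\|v_k\|\le(rN)^{1/2}$, these errors contribute $O_\prec(\psi^2)$ in total. We are left with
\[
w^4N^{-3/2}\sum_{k>n}\sum_{a<k}\big(\mu^{(3)}_{ak}v_av_k^*+\mu^{(3)}_{ka}v_kv_a^*\big)=w^4N^{-1/2}\mathcal S+O(nN^{-3/2}).\qedhere
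\]
\end{proof}

\subsection{The quadratic variation}

Fix Hermitian $r\times r$ test matrices $T^\pi$, supported in $\pi\times\pi$ and real if $\beta=1$. Define
\begin{gather*}
A_j(U):=U\Big(\sum_\pi c_\pi w_\pi^jT^\pi\Big)U^*,\qquad A_j:=A_j(V),\\
\chi_{ab}:=4N^{-1/2}\re\big((A_2)_{ba}\mu^{(3)}_{ab}\big)(A_3)_{aa}+N^{-1}\big(\mu^{(4)}_{ab}-4+\beta\big)(A_3)_{aa}^2,\\
\sigma^2(U):=\frac2\beta\Big(\sum_\pi\frac{|d_\pi|+1}{d_\pi^2}\Tr(T^\pi)^2-\Tr A_2(U)^2\Big)+\sum_{a,b}\chi_{ab}.
\end{gather*}
Contracting $\mathcal P_{ij,kl}(A)$ with $T_{ji}T'_{lk}$ gives $\frac2\beta\Tr(TAT'A)$. Contracting $\mathcal W_{ij,kl}$ in the same way gives $2N^{-1/2}\re\sum_{a,b}(VTV^*)_{ba}\mu^{(3)}_{ab}(VT'V^*)_{aa}$. Hence the variance that \eqref{cov} assigns to $\sum_\pi\Tr T^\pi\Psi^\pi$ is $\sigma^2(U)+O(\varphi^{-1})$.

We have $|\chi_{ab}|\le C(N^{-1/2}\|v_a\|^3\|v_b\|+N^{-1}\|v_a\|^4)$. So $\sigma^2(U)$ is bounded, and for $J$ as in Proposition \ref{prop:law}(i),
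\begin{equation}\label{chi}
\sum_{a\notin J\text{ or }b\in J}|\chi_{ab}|\le C\max_{a\notin J}\|v_a\|+C(|J|/N)^{1/2}=o(1).
\end{equation}

Let $Q^\pi:=c_\pi w_\pi VT^\pi V^*$ and $y_k:=N^{1/2}\sum_\pi\Tr Q^\pi\Xi_k(w_\pi)$. The $y_k$ are real martingale differences, and $y_k\prec\rho_k$ by \eqref{rho}. Lemma \ref{lem:drift} says that, on $\Omega$,
\begin{equation}\label{decomp}
\sum_\pi\Tr T^\pi X^\pi=N^{1/2}\Tr\big(A_2(I_nV)H\big)+N^{-1}\Tr\big(A_4\mu^{(3)}\big)+\sum_{k>n}y_k+O_\prec(\omega).
\end{equation}

\begin{lemma}\label{lem:qv}
$\sum_{k>n}\E_{k-1}y_k^2-\sigma^2(I_nV)\to0$ in probability.
\end{lemma}

\begin{proof}
Write $R^\pi=R_{k-1}(w_\pi)$, $\mathbf b:=\sum_\pi R^\pi Q^\pi e_k$ and $B:=\sum_\pi R^\pi Q^\pi R^\pi$. Then
\[
y_k=N^{1/2}\big(2\re\la\mathbf b,h\ra+\la h,Bh\ra-N^{-1}\Tr B\big).
\]
The usual formula for the variance of a quadratic polynomial in independent variables gives
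\begin{equation}\label{var}
\begin{split}
\E_{k-1}y_k^2={}&\frac2\beta\Big(2\|\mathbf b\|^2+\frac1N\Tr B^2\Big)\\
&+\sum_{a<k}\Big(\frac4{\sqrt N}\re\big(\overline{\mathbf b}_a\mu^{(3)}_{ak}\big)B_{aa}+\frac1N\big(\mu^{(4)}_{ak}-4+\beta\big)B_{aa}^2\Big).
\end{split}
\end{equation}
We work on $\Omega$ and treat the two lines separately.

\emph{The first line.} Expand in pairs $(\pi,\pi')$, and write $Q=Q^\pi$, $Q'=Q^{\pi'}$ and $q_k=q_k(w_\pi,w_{\pi'})$. The resolvents occur only through $V^*R^\pi R^{\pi'}V$ and its adjoint. Also
\[
\|Q\|\|Q'\|\le C(\tau_k\tau_k')^{1/2},\qquad|q_k|\le(\tau_k\tau_k')^{-1/2}.
\]
So by \eqref{two} we may replace $R^\pi R^{\pi'}$ with $q_{k-1}I_{k-1}$ at a cost $O_\prec(\omega^{1/2}\rho_k^2)$. With $p_k:=\Tr(QI_kQ'I_k)$, the pair then contributes $2/\beta$ times
\begin{equation}\label{pair}
q_{k-1}\big(p_k-p_{k-1}-Q_{kk}Q'_{kk}\big)+N^{-1}q_{k-1}^2p_{k-1}.
\end{equation}
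Since $1/q_k=1/(w_\pi w_{\pi'})-k/N$, we have $q_k-q_{k-1}=q_kq_{k-1}/N$. Therefore
\[
\delta_k:=q_kp_k-q_{k-1}p_{k-1}=q_{k-1}(p_k-p_{k-1})+N^{-1}q_{k-1}q_kp_k=O(\rho_k^2),
\]
and \eqref{pair} equals
\[
\delta_k(1-q_{k-1}/N)-q_{k-1}Q_{kk}Q'_{kk}=\delta_k+O(\rho_k^4).
\]
By \eqref{rho} the errors sum to $o(1)$ in probability, and the $\delta_k$ telescope. The end terms are
\[
q_Np_N=\delta_{\pi\pi'}\frac{c_\pi^2w_\pi^4}{1-w_\pi^2}\Tr(T^\pi)^2=\delta_{\pi\pi'}\frac{|d_\pi|+1}{d_\pi^2}\Tr(T^\pi)^2,\qquad
\sum_{\pi,\pi'}q_np_n=\Tr A_2(I_nV)^2+o(1).
\]

\emph{The second line.} For $a<k$, \eqref{iso} gives $V^*R^\pi e_a=w_\pi v_a+O_\prec(\psi(w_\pi))$. Moreover $c_\pi\psi(w_\pi)\le CN^{-1/2}$. Hence
\[
B_{aa}-(A_3)_{aa}\prec N^{-1/2}(\|v_a\|+N^{-1/3}),
\]
and the $\ell^2$ norm of these differences over $a<k$ is $O_\prec(N^{-1/3})$. Also by \eqref{iso}, $\mathbf b\prec\|v_k\|$ and
\[
\la\mathbf b,f\ra=\la A_2e_k,f\ra+O_\prec(N^{-1/2}\|v_k\|\|f\|)
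\]
for deterministic $f$ supported on $\{a<k\}$. First replace $B_{aa}$ with $(A_3)_{aa}$, using Cauchy--Schwarz. Then apply the last display with $f_a=\mu^{(3)}_{ak}(A_3)_{aa}$, a vector of bounded norm. The second line of \eqref{var} becomes
\[
\sum_{a<k}\chi_{ak}+O_\prec\big(N^{-5/6}\|v_k\|+N^{-4/3}\big).
\]
The errors sum to $O_\prec(N^{-1/3})$. By \eqref{chi} with $J=\{1,\dots,n\}$, the main terms sum to $\sum_{a,b}\chi_{ab}+o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:law}}

(i) For $a\ne b$, the variance of $N^{1/2}\big(2\re((A_2)_{ba}h_{ab})+(A_3)_{aa}|h_{ab}|^2\big)$ equals
\[
\chi_{ab}+\frac2\beta\Big(2|(A_2)_{ab}|^2+N^{-1}(A_3)_{aa}^2\Big),
\]
so this quantity is nonnegative. Summing over $a\in J$ and $b\notin J$, and using \eqref{chi}, we get
\[
\sum_{a,b}\chi_{ab}\ge-\frac2\beta\Big(\Tr A_2^2-\Tr A_2(U)^2+\Tr A_3^2\Big)-o(1).
\]
The sum over $\pi$ in the definition of $\sigma^2(U)$ is the geometric series $\sum_{j\ge2}\Tr A_j^2$. Thus
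\[
\sigma^2(U)\ge\frac2\beta\sum_{j\ge4}\Tr A_j^2-o(1)=\frac2\beta\sum_\pi\frac{|d_\pi|+1}{d_\pi^6}\Tr(T^\pi)^2-o(1),
\]
uniformly for $\|T^\pi\|\le1$. As $(|d_\pi|+1)d_\pi^{-6}\ge2\Sigma^{-6}$, this proves (i).

(ii) We use the standard argument for the martingale central limit theorem \cite{Bro}. Let $\sigma_k^2:=\E_{k-1}y_k^2$. Set $y_k$ and $\sigma_k$ to zero from the first $k$ at which $\sum_{j\le k}\sigma_j^2$ exceeds a large constant. This rule is predictable, and by Lemma \ref{lem:qv} it changes nothing with probability $1-o(1)$. The process $\exp\sum_{n<j\le k}(\ii y_j+\sigma_j^2/2)$ is now bounded. Taylor's formula gives
\[
|\E_{k-1}e^{\ii y_k+\sigma_k^2/2}-1|\le C\,\E_{k-1}|y_k|^3,
\]
and $\sum_k\E|y_k|^3\to0$ by \eqref{rho}. The first term on the right of \eqref{decomp} depends only on $H_n$. Taking conditional expectations successively and using Lemma \ref{lem:qv}, we obtain
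\begin{equation}\label{cf}
\E\exp\Big(\ii\sum_\pi\Tr T^\pi X^\pi\Big)=\phi(I_nV)+o(1),
\end{equation}
where
\[
\phi(U):=\exp\Big(\ii N^{-1}\Tr\big(A_4\mu^{(3)}\big)-\tfrac12\sigma^2(U)\Big)\,\E\exp\Big(\ii N^{1/2}\Tr\big(A_2(U)H\big)\Big).
\]
For admissible $U$, the number $\phi(U)$ is the characteristic function of $(\Upsilon^\pi+\Psi^\pi)_\pi$ up to $o(1)$.

We claim that $\phi(U)-\phi(V)\to0$ for every truncation $U$. Indeed, $\phi(U)$ is a bounded factor independent of $U$ times $\mathcal F(A_2(U))$, where
\[
\mathcal F(A):=e^{\Tr A^2/\beta}\,\E e^{\ii N^{1/2}\Tr AH}=\prod_{a\le b}\mathcal F_{ab}(A_{ab}).
\]
Each $\mathcal F_{ab}$ is a characteristic function divided by the Gaussian one with the same covariance. So $\mathcal F_{ab}(0)=1$ and $|\nabla\mathcal F_{ab}(x)|\le C|x|^2$ on bounded sets, uniformly in $a,b,N$. Changing one factor at a time gives
\[
|\mathcal F(A)-\mathcal F(A')|\le C\max_{a,b}|A_{ab}-A'_{ab}|
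\]
whenever $\|A\|_{\HS}$ and $\|A'\|_{\HS}$ are bounded. The claim follows.

By \eqref{cf}, the characteristic functions of the two families in (ii) thus differ by $o(1)$ at every point. The second family has bounded second moments, so it is tight. L\'evy's continuity theorem, applied along subsequences, completes the proof.\qed

\section{Conclusion of the proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:law} to the single set $\{1,\dots,r\}$. It shows that the full matrix $X^\pi$ is tight along every sequence of parameters $d_\pi$, hence uniformly in $d_\pi$. By Proposition \ref{prop:red}, for each $\eta>0$ there is therefore an $s_0(\eta)$ such that
\begin{equation}\label{close}
\PP\big(|\zeta-\widehat\xi|>\eta\big)\le\eta\qquad\text{for large $N$ and all }s\in[s_0(\eta),\varphi^{K/2}].
\end{equation}
It suffices to show that every subsequence has a further subsequence along which the asserted bound holds. So we pass to subsequences freely. We may assume that $\Pi$ is constant and that the two families in Proposition \ref{prop:law}(ii) converge in law. Write $f=f_m$.

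\emph{Uniformly continuous $f$.} Let $s=s_N\in[s_0(\eta),\varphi^{K/2}]$ be arbitrary. Eigenvalues are Lipschitz functions of the matrix. So $f(\widehat\xi)$ and $f(\xi)$ arise by applying the same bounded, equicontinuous sequence of functions to the two families. Hence $\E f(\widehat\xi)-\E f(\xi)\to0$. For small $\eta$, \eqref{close} gives $|\E f(\zeta)-\E f(\widehat\xi)|\le\varepsilon/2$. This proves the theorem for uniformly continuous $f$, including its last sentence.

\emph{Bounded continuous $f$.} Fix $s\ge s_0(\eta)$. The vectors are now tight, but their range grows with $s$, so we need an estimate that does not involve the modulus of continuity of $f$. Call a random vector $y$ \emph{regular} if
\begin{equation}\label{reg}
|\E g(y+a)-\E g(y)|\le C_*|a|\,\|g\|_\infty
\end{equation}
for all vectors $a$ and all bounded continuous $g$. Here $C_*$ is a sufficiently large constant depending only on $r$ and $\Sigma$. Regularity is preserved by translations, marginals, mixtures and weak limits.

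Take $U=I_nV$ for the moment. By Proposition \ref{prop:law}(i), each $\Psi^\pi$ contains an independent summand $\Sigma^{-3}\Phi^\pi$, where the $\Phi^\pi$ are independent Gaussian matrices with covariance $\Delta$. Conditioning on the rest and using Lemma \ref{lem:smooth}, we see that $\xi$ is regular for this $U$. So, by Proposition \ref{prop:law}(ii), every limit in law of $\widehat\xi$ is regular. This holds for each fixed value of $s$.

We now show the same for $\zeta$. Pass to a subsequence along which the sets $\{i:|d_i|\ge1+N^{-1/3}\}$ and $\{i:|d_i|\ge1+\varphi^KN^{-1/3}\}$ are constant, and all numbers $N^{1/2}(|d_i|-1)_+^{1/2}|d_i-d_j|$ converge in $[0,\infty]$. Let $s'>s$ exceed all the finite limits. For each fixed $s''\ge s'$ we then have $\Pi(s'')=\Pi(s')$ for large $N$. Let $\zeta'$ and $\widehat\xi'$ be the vectors built from $\Pi(s')$. By \eqref{close}, applied with arbitrarily large $s''$, the difference $\zeta'-\widehat\xi'$ tends to zero in probability. So $\zeta'$ has a regular limit along a subsequence. Each $\pi\in\Pi(s)$ lies in some $\pi'\in\Pi(s')$. By \eqref{gaps} and $|\theta'(d)|\le2(|d|-1)$,
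\[
\zeta_i^\pi=(1+o(1))(\zeta')_i^{\pi'}+O(s'),
\]
with deterministic coefficients. Thus $\zeta$ also has a regular limit along a subsequence.

We may therefore assume that $(\zeta,\widehat\xi)$ converges in law to a pair $(\zeta_\infty,\xi_\infty)$ of regular vectors with $\PP(|\zeta_\infty-\xi_\infty|>\eta)\le\eta$. For the given $U$, the vector $\xi$ converges in law to $\xi_\infty$ as well. Let $\bar f$ be the average of $f$ over translations in a centred cube of side $\eta^{1/2}$. Its Lipschitz constant is at most $C\eta^{-1/2}\|f\|_\infty$. By \eqref{reg}, replacing $f$ with $\bar f$ changes each expectation by at most $C\eta^{1/2}\|f\|_\infty$. Hence
\[
|\E f(\zeta_\infty)-\E f(\xi_\infty)|\le C\eta^{1/2}\|f\|_\infty,
\]
where $C$ does not depend on $s$. For small $\eta$ this is less than $\varepsilon$.\qed

\appendix
\section{Smoothing by a Gaussian matrix}

\begin{lemma}\label{lem:smooth}
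Let $\Phi$ be a centred Gaussian Hermitian $m\times m$ matrix with covariance $\Delta$, and let $B$ be a deterministic Hermitian matrix, both real if $\beta=1$. For $c>0$, the ordered eigenvalues of $B+c\Phi$ have a density $p$ on $\mathbb R^m$ with $\int|\nabla p|\le C(m,c)$, uniformly in $B$.
\end{lemma}

\begin{proof}
By Weyl's integration formula \cite[Section 4.1]{AGZ}, $p$ is proportional to
\[
\mathbf 1(\lambda_1<\dots<\lambda_m)\prod_{i<j}(\lambda_j-\lambda_i)^\beta\int\exp\Big(-\frac\beta{4c^2}\big\|O\operatorname{diag}(\lambda)O^*-B\big\|_{\HS}^2\Big)\,\mathrm dO,
\]
where $\mathrm dO$ is the orthogonal or unitary Haar measure. This function is Lipschitz, and it decays rapidly together with its gradient. Let $\partial$ be the derivative in the direction $e_l+\dots+e_m$. The product over $i<j$ is nondecreasing in this direction. The derivative of the exponent is at most $C\|O\operatorname{diag}(\lambda)O^*-B\|_{\HS}$ in modulus. Hence $\int(\partial p)_-\le C\,\E\|c\Phi\|_{\HS}$. Since $\int\partial p=0$, we have $\int|\partial p|=2\int(\partial p)_-\le C(m,c)$. These directions, for $1\le l\le m$, form a basis.
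\end{proof}

\end{document}
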